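\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theoremm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Rem}{\par\medskip\noindent\textbf{Remark:} }
\newcommand{\step}[2]{\par\medskip\noindent
  \fbox{\parbox{0.95\textwidth}{\textbf{Step #1:} #2}}\par\nopagebreak\medskip}

\begin{document}

\title{An elementary construction of generalized $u$-Gibbs measures}
\author{Claude}
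\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Ovadia and Burguet proved that a $C^\infty$ diffeomorphism of a closed
manifold, whose $k$-th exponent is positive on a set of positive volume,
preserves a probability measure which is an average of absolutely continuous
measures on $k$-disks inside unstable leaves. We give a short proof of this
theorem which uses no semi-algebraic geometry.

A growth lemma, derived from Taylor's formula and Cramer's rule, cuts the
iterates of a disk into graphs with bounded distortion. The invariant measure is
then built along one typical path in the resulting tree, by the law of large
numbers for martingales. For $C^r$ diffeomorphisms, with $r\geq2$ an integer, the
same proof lowers the threshold on the exponent from $\frac{3k^2}{r-1}R(f)$ to
$\frac{2k}{r-1}R(f)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results, and key steps of proof}

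\subsection{Introduction}

A chaotic diffeomorphism usually has a great many invariant measures, and most of
them say nothing about an initial condition drawn at random from the Riemannian
volume. In a dissipative system the volume itself is not preserved. One therefore
looks for invariant measures which still resemble it in the expanding directions.
These are the measures of Sinai, Ruelle and Bowen (SRB), whose conditionals on
unstable leaves are absolutely continuous; see \cite{Young} for a survey.

The classical way to find such a measure is to iterate the volume of a disk and to
average. Pesin and Sinai \cite{PS} did so for disks in the strong unstable leaves
of a partially hyperbolic attractor, and obtained the \emph{$u$-Gibbs measures}.
Non-uniform expansion was allowed in \cite{ABV,ADLP}, where a dominated splitting
keeps the iterated disk from folding. For S-unimodal interval maps, Keller
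\cite{Keller} proved that a positive exponent at Lebesgue typical points is
already enough. Viana proposed that exponents should suffice in general.

\medskip
\noindent\textbf{Conjecture} (Viana \cite{Viana})\textbf{.} \emph{An SRB measure
exists for every smooth map none of whose Lyapunov exponents vanish on a set of
full volume.}
\medskip

For $C^\infty$ surface diffeomorphisms this was settled by Burguet \cite{Bur24},
and a second proof is due to Buzzi, Crovisier and Sarig \cite{BCS}. In higher
dimension, Ben Ovadia and Burguet \cite{BOB} observed that a positive exponent
need not produce an SRB measure, or even a $u$-Gibbs measure. Their main theorem
says that it does produce a \emph{generalized $u$-Gibbs measure}, and from its
construction they derive a version of the conjecture in every dimension.

Their proof has two long parts. The first extends Yomdin's theory \cite{Yomdin} so
as to control the geometry of $k$-disks, and it rests on the Yomdin--Gromov
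algebraic lemma \cite{Gromov}. This reparametrization scheme has since been used in
\cite{BLT,DL} to study entropy. The second part proves absolute continuity for a
limit of measures whose densities are not uniformly bounded.

Here we prove their main theorem without either part. Two observations make this
possible.

\begin{enumerate}
\item There is no need to count the pieces of an iterated disk. We allow infinitely
many pieces, and only ask that a \emph{random} point lie in a piece which is not
too small. All pieces can then be taken to be graphs over cubes, and no algebraic
lemma is required.
\item There is no need to condition the volume on the points which have expanded by
time $n$. We fix \emph{one} typical point and average the full volumes of the
successive pieces which contain it. The densities are then uniformly bounded from
the start.
\end{enumerate}

\subsection{Main results}
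Throughout, $\M$ is a closed Riemannian manifold of dimension $d\geq 2$ with volume
$\Vol$, $f$ is a diffeomorphism of $\M$ of class at least $C^2$, and
$1\leq k\leq d-1$.

\subsubsection{Generalized $u$-Gibbs measures}
The two definitions below come from \cite{BOB}.

\begin{definition}[$k$-th exponent]
For $p\geq1$ put $\phi_p(x):=\log^+\max_{1\leq s\leq k-1}\|\wedge^sd_xf^p\|$, with
$\phi_p:=0$ when $k=1$. Set $\lambda_k:=\sup_{p}\lambda_{k,p}$, where
$$\lambda_{k,p}(x):=\limsup_{n\to\infty}\frac1n\Big(\log\|\wedge^kd_xf^n\|
-\frac1p\sum_{j=0}^{n-1}\phi_p(f^jx)\Big).$$
\end{definition}

\begin{definition}[Generalized $u$-Gibbs measure]\label{def:gibbs}
An $f$-invariant Borel probability $\widehat\mu$ is a \emph{generalized $u$-Gibbs
measure over $k$-disks} if $\widehat\mu=\int\mu_\varpi\,d\widehat{\mathbf p}(\varpi)$
for a probability $\widehat{\mathbf p}$ on the $C^{1+}$ embedded $k$-disks, and
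$\widehat{\mathbf p}$-a.e.\ disk $\varpi$ has the following properties:
\begin{enumerate}
\item $\mu_\varpi$ is absolutely continuous with respect to the volume of
$\mathrm{Im}(\varpi)$;
\item for $\mu_\varpi$-a.e.\ $x$, the set $\mathrm{Im}(\varpi)$ lies in the unstable leaf
$$V^u(x):=\Big\{y\in\M:\ \limsup_{n\to\infty}\tfrac1n\log d(f^{-n}x,f^{-n}y)<0\Big\}.$$
\end{enumerate}
\end{definition}

\begin{theoremm}[Main Theorem of \cite{BOB}]\label{thm:main}
If $f$ is $C^\infty$ and $\Vol([\lambda_k>0])>0$, then $f$ has a generalized
$u$-Gibbs measure over $k$-disks.
\end{theoremm}

\subsubsection{The $C^r$ statement}
For a diffeomorphism $g$ write $M_g:=\max\{\|dg\|_\infty,\|dg^{-1}\|_\infty\}\geq1$,
and let $R(f):=\lim_n\frac1n\log M_{f^n}$. Disks are parametrized by $Q:=[0,1]^k$,
and for a $C^1$ map $u$ on $Q$ we write $\Lip(u):=\sup_t\|d_tu\|$.

\begin{theoremm}[$C^r$ version]\label{thm:cr}
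Let $f$ be $C^r$ for an integer $r\geq2$, and let $a\geq\frac{2k}{r-1}R(f)$. If
$\Vol([\lambda_k>a])>0$, then $f$ has a generalized $u$-Gibbs measure over
$C^{r-1,1}$ $k$-disks, such that $\widehat{\mathbf p}$-a.e.\ disk $\varpi$ satisfies
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac1n\log\Lip(f^{-n}\circ\varpi)<-a.
\end{equation}
\end{theoremm}

\Rem
\begin{enumerate}
\item Theorem \ref{thm:cr} implies Theorem \ref{thm:main}: choose $a>0$ with
$\Vol([\lambda_k>a])>0$, and then any sufficiently large $r$. In particular the
disks in Theorem \ref{thm:main} can be given any finite smoothness.
\item The threshold in \cite[Theorem 5]{BOB} is $\frac{3k^2}{r-1}R(f)$. We make no
claim that ours is optimal.
\item We use no result of \cite{BOB}. The further theorems of that paper, on entropy
and on basins of SRB measures, are not treated here.
\end{enumerate}

\subsection{Key steps of proof}
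The outline is that of \cite{Bur24,BOB}: pass to a disk and to a high iterate
$g=f^p$, subdivide the images of the disk, find a positive density of times with
bounded geometry, and take a limit in a space of disks. We describe the steps, and
say where their ideas come from.

\begin{enumerate}
\item\textbf{A growth lemma (\S\ref{sec:tree}--\S\ref{sec:proof}):} Our pieces,
called \emph{plaques}, are $C^r$-bounded graphs over cubes. As in
\cite[Lemma 4.1]{BOB}, we study the image of a plaque $\sigma$ through the vector of
$k\times k$ minors of $d(g\circ\sigma)$, after a first subdivision in the manner of
Yomdin. In place of the algebraic lemma we use the Landau--Kolmogorov inequality,
which Burguet \cite{Bur12} applied to curves. It shows that every small cube has a
subcube of definite proportion on which one minor dominates. On that subcube,
Cramer's rule shows that the image is locally a graph, and bounds the size of the
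graph by the very ratio of exterior powers which defines $\lambda_k$. The outcome is
akin to the growth lemmas for standard pairs \cite{CD}.

\item\textbf{Positive density of geometric times (\S\ref{sec:density}):} Unless it
reaches its maximal value, the logarithm of the size of the plaque gains the
expansion at each step, up to a fixed loss and a random loss bounded in $L^2$. As
the size is bounded, it must reach its maximal value often. This telescoping sum
replaces the two-colored tree, Pliss' lemma and the counting of itineraries in
\cite[\S5]{BOB}.

\item\textbf{The invariant measure (\S\ref{sec:measure}):} Along a typical path in
the tree, the averages of the volumes of the plaques are asymptotically invariant.
This martingale argument is classical for Markov chains \cite{Breiman,FK}, and
Hochman and Shmerkin \cite{HS} use it for nested partitions. Since it holds along
all times, we may afterwards pass to a subsequence which depends on the path, and so
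the $\limsup$ in $\lambda_k$ causes no difficulty. As in \cite{ABV}, we end by
keeping the absolutely continuous part of the limit. This replaces
\cite[\S6--\S7]{BOB}.
\end{enumerate}

\section{Setup and definitions}

From now on $r\geq2$ is a fixed integer and $f$ is $C^r$.

\subsection{Exponents and the choice of metric}
Operator norms are submultiplicative, so $\phi_{mp}\leq\sum_{i<m}\phi_p\circ f^{ip}$.
Summing this along an orbit gives
\begin{equation}\label{eq:multiples}
\lambda_{k,mp}\geq\lambda_{k,p}\qquad\text{for all }m,p\geq1,
\end{equation}
and hence $\lambda_k=\limsup_p\lambda_{k,p}$. A change of Riemannian metric changes
$\lambda_{k,p}$ by $O(1/p)$, so it does not change $\lambda_k$. Nor does it affect
$R(f)$, the null sets, or the conclusion of Theorem \ref{thm:cr}. We may thus assume
that $\M$ is a smooth submanifold of some $\R^N$, with the induced metric.

\medskip
\noindent\textbf{Notation:}
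\begin{enumerate}
\item A constant is \emph{universal} if it depends only on $N,k,r$. We write
$A\lesssim B$ if $A\leq CB$ with $C$ universal, and $A\asymp B$ if
$A\lesssim B\lesssim A$. Universal constants do not depend on the diffeomorphism.
\item For a matrix $A$, $\wedge^jA$ is the matrix of its $j\times j$ minors, and
$\wedge^0A:=1$. For a set $I\subset\{1,\dots,N\}$ with $k$ elements,
$\pi_I:\R^N\to\R^k$ is the coordinate projection.
\item Cubes are closed and parallel to the axes. A countable family of subsets
\emph{tiles} a set if Lebesgue a.e.\ point of that set lies in exactly one of them.
\end{enumerate}

\subsection{Norms and plaques}
Let $S\subset\R^k$ be a cube of side $\ell$, and let $u$ be a $C^{r-1}$ map on $S$
whose values are vectors or matrices with entries $u_i$. We use the scale-invariant
quantities
$$|u|_S:=\max_i\sup_S|u_i|,\qquad
[u]_S:=\max_{1\leq|\alpha|\leq r-1}\ell^{|\alpha|}|\partial^\alpha u|_S,\qquad
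\|u\|_S:=\max\{|u|_S,[u]_S\}.$$
We need three facts from calculus and linear algebra.

\begin{itemize}
\item\textit{Products and quotients:} $\|uv\|_S\lesssim\|u\|_S\|v\|_S$. If $v$ is
scalar, $\|v\|_S\leq m$ and $\inf_S|v|\geq m/2>0$, then $\|u/v\|_S\lesssim\|u\|_S/m$.

\item\textit{Landau--Kolmogorov inequality:}
\begin{equation}\label{eq:LK}
\|u\|_S\lesssim|u|_S+\ell^{r-1}\max_{|\alpha|=r-1}|\partial^\alpha u|_S.
\end{equation}
Indeed, rescale $S$ to $Q$, and let $P$ be a Taylor polynomial of $u$ of degree
$r-2$. Then $\|u-P\|_Q$ is bounded by a universal multiple of the last term, and
$\|P\|_Q\lesssim|P|_Q$ since all norms on a finite-dimensional space are equivalent.

\item\textit{Cramer's rule:} Let $A$ be an $N\times k$ matrix, put
$\omega_J:=\det(\pi_JA)$, and assume $\omega_I\neq0$. Up to sign, each entry of
$(\pi_IA)^{-1}$ is an entry of $\wedge^{k-1}A$ divided by $\omega_I$, and each
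non-zero entry of $A(\pi_IA)^{-1}$ is of the form $\omega_J/\omega_I$.
\end{itemize}

\begin{definition}[Plaque]
A \emph{plaque of size $\rho>0$} is a $C^r$ map $\sigma:Q\to\M$ such that, for some
$I$,
\begin{equation}\label{eq:plaque}
\pi_I\sigma(t)=\pi_I\sigma(0)+\rho t\quad\text{for all }t\in Q,
\qquad\text{and}\qquad\|d\sigma\|_Q\leq2\rho.
\end{equation}
\end{definition}

The size is regarded as part of the data. A plaque is an embedding, and it satisfies
$\Lip(\sigma)\leq2N\rho$ and $\rho^k\leq|\wedge^kd_t\sigma|\lesssim\rho^k$.

\subsection{A plaque with many expanding points}
For a diffeomorphism $g$, an embedding $\sigma:Q\to\M$ and $t\in Q$, set
$$\psi_g(\sigma,t):=\log\frac{|\wedge^kd_t(g\circ\sigma)|}
{|\wedge^kd_t\sigma|\cdot\|\wedge^{k-1}d_{\sigma(t)}g\|}.$$
This number depends only on the point $\sigma(t)$ and on the tangent plane of the disk
there. Since $\|\wedge^kA\|\leq\|A\|\,\|\wedge^{k-1}A\|$, we have
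$\psi_g\leq\log M_g$.

\begin{lemma}\label{lem:start}
Assume that $\Vol([\lambda_k>\chi])>0$. Then there are arbitrarily large $p$ for which
$g=f^p$ has the following property. For every $\epsilon>0$ there is a plaque
$\sigma_0$ of size at most $\epsilon$ such that
$$E:=\Big\{t\in Q:\ \limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
\psi_g(g^j\circ\sigma_0,t)>p\chi\Big\}$$
has positive Lebesgue measure.
\end{lemma}

\begin{proof}
By \eqref{eq:multiples}, $\Vol([\lambda_{k,p}>\chi])>0$ for all multiples $p$ of some
$p_0$. Fix such a $p$, and let
$$\lambda^g(y):=\limsup_{n\to\infty}\frac1n\Big(\log\|\wedge^kd_yg^n\|
-\sum_{j=0}^{n-1}\log\|\wedge^{k-1}d_{g^jy}g\|\Big).$$
The $\limsup$ defining $\lambda_{k,p}(x)$ may be taken along multiples of $p$. Split
the sum in that definition according to the residue $i$ of $j$ modulo $p$. We have
$\phi_p\geq\log\|\wedge^{k-1}dg\|$, and
$\log\|\wedge^kd_xg^n\|-\log\|\wedge^kd_{f^ix}g^n\|$ is bounded in $n$. Therefore
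$p\lambda_{k,p}(x)\leq\frac1p\sum_{i<p}\lambda^g(f^ix)$, and so
$\Vol([\lambda^g>p\chi])>0$.

Near a point $x$, write $\M$ as a graph over the coordinate $d$-plane given by the
largest minor of a basis of $T_x\M$. By Cramer's rule, the first partial derivatives
of this graph at $x$ are at most $1$ in absolute value. Restricting to small cubes
and rescaling, we cover $\M$ by the images of finitely many maps
$\Sigma:[0,1]^d\to\M$ which satisfy \eqref{eq:plaque}, with $d$ in place of $k$ and
with $\rho\leq\epsilon$. Choose one whose image meets $[\lambda^g>p\chi]$ in positive
volume. Its restrictions to the $k$-dimensional slices parallel to the axes are
plaques.

The $k$-vectors tangent to the $\binom dk$ slices through a point $y$ form a basis of
$\wedge^kT_y\M$. So for one of them, say $v$, the value of $\lambda^g(y)$ is unchanged
when $\|\wedge^kd_yg^n\|$ is replaced by $|\wedge^kd_yg^n(v)|$. One direction of
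slices has this property on a subset of $[\lambda^g>p\chi]$ of positive volume, and
Fubini's theorem gives a slice $\sigma_0$ which meets this subset in positive measure.
This is the required plaque, because the $k$-volumes in
$\sum_j\psi_g(g^j\circ\sigma_0,t)$ telescope.
\end{proof}

\section{The tree of plaques}\label{sec:tree}

In this section and the next, $g$ is any $C^r$ diffeomorphism of $\M$, and $\gamma$ is
a number such that
\begin{equation}\label{eq:gamma}
1/\gamma\in\{2,3,\dots\}\qquad\text{and}\qquad\gamma^{r-1}M_g^{2k}\leq1.
\end{equation}

\subsection{The growth lemma}

\begin{prop}[Growth lemma]\label{prop:growth}
There are a universal constant $C_0$ and a number $\epsilon=\epsilon(g)\in(0,1]$ with
the following property. For every plaque $\sigma$ of size $\rho\leq\epsilon$ there is
a countable family $\Theta(\sigma)$ of $C^r$ embeddings $\theta:Q\to Q$ whose images
tile $Q$, and there are numbers $\xi_\theta\geq0$, such that:
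\begin{enumerate}
\item $g\circ\sigma\circ\theta$ is a plaque of some size $\rho_\theta\leq\epsilon$;
\item $\Lip(\theta)\leq\gamma$ and $\Lip(\log|\det d\theta|)\leq1$;
\item if $\rho_\theta<\epsilon$, then for all $t\in\theta(Q)$,
$$\log\frac{\rho_\theta}{\rho}\geq\psi_g(\sigma,t)-\log\frac1\gamma-\xi_\theta;$$
\item $\sum_{\theta\in\Theta(\sigma)}\Leb(\theta(Q))\,\xi_\theta^2\leq C_0$.
\end{enumerate}
\end{prop}

We prove this in \S\ref{sec:proof}. It gives no bound on the number of pieces, and so
it is not a substitute for Yomdin theory in entropy estimates.

\subsection{Iterating the growth lemma}\label{sec:iterate}
Fix a plaque $\sigma_0$ of size $\rho_0\leq\epsilon$. Applying
Proposition \ref{prop:growth} repeatedly produces a tree of plaques with root
$\sigma_0$. A path in this tree is a sequence $(\theta_n)_{n\geq1}$ with
$$\theta_n\in\Theta(\sigma_{n-1}),\qquad\sigma_n:=g\circ\sigma_{n-1}\circ\theta_n.$$
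We put $\rho_n:=\rho_{\theta_n}$, $\xi_n:=\xi_{\theta_n}$ and
$\Phi_n:=\theta_1\circ\dots\circ\theta_n$, so that
$\sigma_n=g^n\circ\sigma_0\circ\Phi_n$.

For each $n$ the sets $\Phi_n(Q)$ tile $Q$. Let $\F_n$ be the $\sigma$-algebra which
they generate, modulo null sets; it increases with $n$. Almost every $t\in Q$
determines a unique path with $t\in\Phi_n(Q)$ for all $n$. In this way
$\sigma_n,\rho_n,\xi_n$ become $\F_n$-measurable random variables on the probability
space $(Q,\Leb)$. So does the probability measure
$$\mu_n:=(g^n\circ\sigma_0)_*\frac{\Leb|_{\Phi_n(Q)}}{\Leb(\Phi_n(Q))},$$
which is carried by the plaque $\sigma_n$.

\begin{lemma}\label{lem:tree}
Let $D:=e^{2\sqrt k}$. Almost surely, for all $n\geq0$:
\begin{enumerate}
\item $\mu_n\geq D^{-1}(\sigma_n)_*\Leb$;
\item $\E[\xi_{n+1}^2\mid\F_n]\leq DC_0$;
\item $\Lip(g^{-i}\circ\sigma_n)\leq2N\gamma^i$ for $0\leq i\leq n$.
\end{enumerate}
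\end{lemma}

\begin{proof}
By the chain rule and Proposition \ref{prop:growth}(2),
$\Lip(\log|\det d\Phi_n|)\leq\sum_{j\geq0}\gamma^j\leq2$. Hence the normalized
Lebesgue measure on $\Phi_n(Q)$ lies between $D^{-1}(\Phi_n)_*\Leb$ and
$D(\Phi_n)_*\Leb$. The lower bound gives (1). The upper bound and
Proposition \ref{prop:growth}(4) give (2). Finally, (3) follows from
$g^{-i}\circ\sigma_n=\sigma_{n-i}\circ\theta_{n-i+1}\circ\dots\circ\theta_n$.
\end{proof}

\section{Proof of Proposition \ref{prop:growth}}\label{sec:proof}

\step{1}{We choose $\epsilon$, and bound the minors of $d(g\circ\sigma)$.}

For $x\in\M$, let $G(x)$ be the $N\times N$ matrix of the orthogonal projection onto
$T_x\M$ followed by $d_xg$. Then $G$ extends to a $C^{r-1}$ function on a neighborhood
of $\M$, and $\|\wedge^jG(x)\|=\|\wedge^jd_xg\|\geq M_g^{-k}$ for $0\leq j\leq k$. By
the chain rule there is a constant $C_g$, depending on $g$, such that
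$[(\wedge^jG)\circ\sigma]_Q\leq C_g\rho$ for these $j$ and for all plaques $\sigma$ of
size $\rho\leq1$. Let $\epsilon\leq1$ be a power of $2$ with $C_g\epsilon\leq M_g^{-k}$.

Fix a plaque $\sigma$ of size $\rho\leq\epsilon$. By the choice of $\epsilon$,
$$\|(\wedge^jG)\circ\sigma\|_Q\asymp\|\wedge^jd_xg\|\qquad\text{for every }x\in\sigma(Q).$$
Define
$$A:=\rho^{-1}d(g\circ\sigma),\qquad\omega=(\omega_J)_J:=\wedge^kA,\qquad
B:=\|\wedge^{k-1}d_{\sigma(0)}g\|.$$
In the identity
$\wedge^jA=\big((\wedge^jG)\circ\sigma\big)\cdot\wedge^j(\rho^{-1}d\sigma)$, the last
factor has $\|\cdot\|_Q\lesssim1$ by \eqref{eq:plaque}. Thus
\begin{equation}\label{eq:minors}
\|\wedge^{k-1}A\|_Q\lesssim B\qquad\text{and}\qquad\|\omega\|_Q\lesssim M_g^k.
\end{equation}
Moreover, as $\rho^k\leq|\wedge^kd_t\sigma|\lesssim\rho^k$, for every $t\in Q$ we have
\begin{equation}\label{eq:omega}
|\omega(t)|\geq M_g^{-k}\qquad\text{and}\qquad e^{\psi_g(\sigma,t)}\asymp|\omega(t)|/B.
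\end{equation}

\step{2}{We tile $Q$ by cubes on each of which one minor dominates.}

Let $T\subset Q$ be any cube of side at most $\gamma$. By \eqref{eq:LK},
\eqref{eq:minors}, \eqref{eq:gamma} and \eqref{eq:omega},
$$\|\omega\|_T\lesssim|\omega|_T+\gamma^{r-1}M_g^k\leq|\omega|_T+M_g^{-k}
\lesssim|\omega|_T.$$
So $[\omega]_T\leq Km$, where $m:=|\omega|_T$ and $K\geq1$ is a universal integer. Put
$L:=2kK$ and cut $T$ into $L^k$ equal cubes. One of them, $S$, contains a point where
$|\omega_I|=m$ for some $I$. By scaling, $[\omega]_S\leq[\omega]_T/L\leq m/(2k)$, so
$\omega_I$ varies by at most $m/2$ on $S$. Hence
\begin{equation}\label{eq:dominant}
\|\omega\|_S=m\qquad\text{and}\qquad\inf_S|\omega_I|\geq m/2.
\end{equation}

Now cut $Q$ into cubes of side $\gamma$. In each of them keep one subcube $S$ as above,
apply the same procedure to the other $L^k-1$ subcubes, and continue indefinitely. The
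cubes kept in round $j\geq1$ have side $\gamma L^{-j}$ and total volume
$v_j:=L^{-k}(1-L^{-k})^{j-1}$. Since $\sum_jv_j=1$, the kept cubes tile $Q$. Let $h(t)$
be the distance from $t$ to the boundary of the kept cube which contains it. Then
$h\leq\gamma$, and
\begin{equation}\label{eq:h}
\int_Q\Big(\log\frac{\gamma}{h(t)}\Big)^2dt
=\sum_{j\geq1}v_j\int_Q\big(j\log L-\log\mathrm{dist}(s,\partial Q)\big)^2ds\lesssim1.
\end{equation}

\step{3}{On a kept cube, small inverse branches satisfy items (1) and (2).}

Fix a kept cube $S$, of side $\ell\leq\gamma$, with $I$ and $m$ as in
\eqref{eq:dominant}. Put $\Lambda:=\rho m/B$. By \eqref{eq:omega} and
\eqref{eq:dominant},
\begin{equation}\label{eq:Lambda}
\Lambda\asymp\rho\,e^{\psi_g(\sigma,t)}\qquad\text{for all }t\in S.
\end{equation}
The map $F:=\pi_I\circ g\circ\sigma$ has $dF=\rho\,\pi_IA$ and
$\det dF=\rho^k\omega_I$, so it is a local diffeomorphism on $\Int S$. It need not be
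injective. Let $X:=(dF)^{-1}$ and $Y:=d(g\circ\sigma)\cdot X=A(\pi_IA)^{-1}$. Cramer's
rule, together with \eqref{eq:minors} and \eqref{eq:dominant}, gives
\begin{equation}\label{eq:cramer}
\|X\|_S\lesssim1/\Lambda,\qquad\|Y\|_S\lesssim1,\qquad|Y|_S\leq2.
\end{equation}

Let $c\in(0,1]$ be a small universal constant. Its value is determined by finitely many
conditions below, in which the implied constants do not depend on $c$. A \emph{branch
of size $\rho'$} is a continuous map $\theta:Q\to\Int S$ such that
$$F(\theta(s))=\rho'(z+s)\qquad\text{for all }s\in Q,$$
where $z\in\mathbb Z^k$ and $\rho'$ is a power of $2$ with
$\rho'\leq\min\{\epsilon,c\Lambda\ell\}$. In other words, a branch is an inverse of $F$
over a small dyadic cube. It is a $C^r$ embedding, and
\begin{equation}\label{eq:branch}
d\theta=\rho'X\circ\theta,\qquad
d(g\circ\sigma\circ\theta)=\rho'\,Y\circ\theta,\qquad
\det d\theta=\frac{(\rho'/\rho)^k}{\omega_I\circ\theta}.
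\end{equation}

Identify $S$ with $Q$ by a homothety. Then $\theta$ becomes a map
$\widetilde\theta:Q\to Q$ with $d\widetilde\theta=\widetilde X\circ\widetilde\theta$,
where $\|\widetilde X\|_Q=\frac{\rho'}{\ell}\|X\|_S\lesssim c$. Differentiating this
equation repeatedly expresses each partial derivative of $\widetilde\theta$ of order
$1,\dots,r$ as a universal polynomial, without constant term, in the entries of
$(\partial^\alpha\widetilde X)\circ\widetilde\theta$, $|\alpha|\leq r-1$. Hence
$\|d\widetilde\theta\|_Q\lesssim c$. By the chain rule,
$$\Lip(\theta)\lesssim c\ell\qquad\text{and}\qquad
[u\circ\theta]_Q\lesssim c\|u\|_S\quad\text{for every $C^{r-1}$ map $u$ on $S$}.$$

Take $u=Y$. If $c$ is small, then $\|Y\circ\theta\|_Q\leq2$ by \eqref{eq:cramer}, and so
$g\circ\sigma\circ\theta$ is a plaque of size $\rho_\theta:=\rho'$ by \eqref{eq:branch}.
This is item (1). Next take $u=\omega_I$. By \eqref{eq:dominant} and \eqref{eq:branch}
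we get $\Lip(\log|\det d\theta|)\lesssim c$. Since also $\Lip(\theta)\lesssim c\gamma$,
item (2) holds if $c$ is small.

\step{4}{The maximal branches tile $S$, and satisfy items (3) and (4).}

\noindent\textbf{Claim:} \emph{If $t\in\Int S$, and $\rho'$ is a power of $2$ with
$\rho'\leq\min\{\epsilon,c\Lambda h(t)\}$, then $t$ lies in the image of a branch of
size $\rho'$.}

\begin{proof}[Proof of the Claim]
Write $F(t)=\rho'(z+s_0)$ with $z\in\mathbb Z^k$ and $s_0\in Q$. For $s\in Q$ consider
the differential equation
$$\dot y=\rho'X(y)(s-s_0),\qquad y(0)=t.$$
The vector field is $C^1$, and by \eqref{eq:cramer} its length is $\lesssim c\,h(t)$. If
$c$ is small, the solution therefore stays in $\Int S$ up to time $1$. Along it, $F(y)$
moves with constant velocity $\rho'(s-s_0)$. So $\theta(s):=y(1)$ is continuous in $s$,
and satisfies $F(\theta(s))=\rho'(z+s)$ and $\theta(s_0)=t$.
\end{proof}

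Call the open set $\theta(\Int Q)$ the \emph{cell} of the branch $\theta$. Two cells
which meet are nested. Indeed, their images under $F$ are open dyadic cubes which meet,
so one cube contains the other. The two inverses of $F$ agree at one point of the
smaller cube. They then agree on all of it, because it is connected and $F$ is locally
injective.

The sizes are powers of $2$ bounded by $\epsilon$, so every cell lies in a maximal cell,
and the maximal cells are pairwise disjoint. For a.e.\ $t\in S$, no coordinate of $F(t)$
is a dyadic rational. For such $t$, the branches given by the Claim contain $t$ in their
cells. Hence the maximal cells tile $S$, and the sets $\theta(\partial Q)$ are null. We
let $\Theta(\sigma)$ consist of the branches with maximal cells, for all the kept cubes
$S$.

Let $\theta\in\Theta(\sigma)$ and put $h_\theta:=\max_{\theta(Q)}h$. Recall that
$\epsilon$ is a power of $2$. By the Claim and maximality,
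$\rho_\theta\geq\min\{\epsilon,\frac c2\Lambda h(t)\}$ for a.e.\ $t\in\theta(Q)$. So if
$\rho_\theta<\epsilon$, then $\rho_\theta\geq\frac c2\Lambda h_\theta$. By
\eqref{eq:Lambda}, item (3) holds with
$$\xi_\theta:=\log(\gamma/h_\theta)+C$$
for a universal $C\geq0$. Finally $0\leq\xi_\theta\leq\log(\gamma/h(t))+C$ for
$t\in\theta(Q)$, so item (4) follows from \eqref{eq:h}. \qed

\section{Positive density of geometric times}\label{sec:density}

We use the law of large numbers for martingale differences in the following form
\cite[Chapter VII, \S9, Theorem 3]{Feller}. If $(\F_n)$ is an increasing sequence of
$\sigma$-algebras, $Z_n$ is $\F_n$-measurable, and $\sup_n\E[Z_n^2]<\infty$, then
\begin{equation}\label{eq:lln}
\frac1n\sum_{j=1}^n\big(Z_j-\E[Z_j\mid\F_{j-1}]\big)\longrightarrow0
\qquad\text{almost surely.}
\end{equation}

Let $f$ and $a$ be as in Theorem \ref{thm:cr}. Choose $\chi>b>a$ with
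$\Vol([\lambda_k>\chi])>0$, and let $C_1:=\sqrt{DC_0}$, which is universal. Set
$$g:=f^p\qquad\text{and}\qquad\gamma:=1/\lceil e^{pb}\rceil.$$
Here $p$ is given by Lemma \ref{lem:start}, and is so large that \eqref{eq:gamma} holds
and
\begin{equation}\label{eq:p}
\log(1/\gamma)+C_1\leq p\chi.
\end{equation}
The first requirement can be met because $(r-1)b>2kR(f)$, and the second because
$b<\chi$. Take $\epsilon$ from Proposition \ref{prop:growth}, take $\sigma_0$ and $E$
from Lemma \ref{lem:start}, and form the tree of \S\ref{sec:iterate}.

\begin{definition}[Geometric time]
An integer $j\geq1$ is a \emph{geometric time} of $t\in Q$ if $\rho_j(t)=\epsilon$. We
denote by $\mathcal G_n(t)$ the set of geometric times $j\leq n$.
\end{definition}

\begin{prop}\label{prop:density}
For a.e.\ $t\in E$ we have $\limsup_n\frac1n\#\mathcal G_n(t)>0$.
\end{prop}

\begin{proof}
For a.e.\ $t$ and all $j\geq0$,
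$$\psi_g(g^j\circ\sigma_0,t)\leq\log\frac{\rho_{j+1}}{\rho_j}+\log\frac1\gamma+\xi_{j+1}
+\log M_g\cdot\mathbf 1_{[\rho_{j+1}=\epsilon]}.$$
Indeed, if $\rho_{j+1}<\epsilon$, this is Proposition \ref{prop:growth}(3) for the plaque
$\sigma_j$ at the point $\Phi_j^{-1}(t)\in\theta_{j+1}(Q)$. If $\rho_{j+1}=\epsilon$, the
first three terms on the right are non-negative, and $\psi_g\leq\log M_g$.

Average over $0\leq j<n$. The first terms telescope, and contribute at most
$\frac1n\log(\epsilon/\rho_0)$. By Lemma \ref{lem:tree}(2) and \eqref{eq:lln},
$\limsup_n\frac1n\sum_{j=1}^n\xi_j\leq C_1$ almost surely. So for a.e.\ $t\in E$,
$$p\chi<\log\frac1\gamma+C_1+\log M_g\cdot\limsup_{n\to\infty}\frac1n\#\mathcal G_n(t).$$
By \eqref{eq:p}, the last term is positive.
\end{proof}

\section{The invariant measure and its disintegration on disks}\label{sec:measure}

\subsection{Invariance along a typical path}

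\begin{lemma}\label{lem:invariant}
For a.e.\ $t\in Q$, every weak-$*$ limit point of $\frac1n\sum_{j=1}^n\mu_j$ is
$g$-invariant.
\end{lemma}

\begin{proof}
For $\varphi\in C(\M)$ we have
$\mu_j(\varphi)=\E[\varphi\circ g^j\circ\sigma_0\mid\F_j]$, and therefore
$\E[\mu_j(\varphi)\mid\F_{j-1}]=\mu_{j-1}(\varphi\circ g)$. By \eqref{eq:lln},
$$\frac1n\sum_{j=1}^n\big(\mu_j(\varphi)-\mu_{j-1}(\varphi\circ g)\big)\longrightarrow0
\qquad\text{almost surely.}$$
It remains to apply this to a countable dense set of functions $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cr}}
Fix one point $t\in E$ for which the conclusions of Proposition \ref{prop:density} and
Lemma \ref{lem:invariant} both hold. From here on, $\sigma_j$ and $\mu_j$ are taken
along the path of $t$.

\step{1}{We find a $g$-invariant measure which dominates a non-zero average of volumes
of unstable disks.}

Let $\mathcal W$ be the space of $C^{r-1,1}$ embeddings $Q\to\M$, with the $C^1$
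topology. Let $\mathcal K$ be the closure in $C^1(Q,\M)$ of the set of plaques of size
$\epsilon$. By the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact and consists of
$C^{r-1,1}$ maps. These are embeddings, since the first condition in \eqref{eq:plaque}
passes to the limit. Thus $\mathcal K\subset\mathcal W$.

Choose a sequence of integers $n$ along which $\frac1n\#\mathcal G_n(t)$ has a positive
limit. Along a subsequence,
$$\frac1n\sum_{j=1}^n\mu_j\longrightarrow\mu\qquad\text{and}\qquad
\frac1n\sum_{j\in\mathcal G_n(t)}\delta_{\sigma_j}\longrightarrow\mathbf q,$$
where $\mu$ is a $g$-invariant probability and $\mathbf q$ is a non-zero finite measure
on $\mathcal K$. The map $\varpi\mapsto\varpi_*\Leb$ is continuous, so
Lemma \ref{lem:tree}(1) gives
\begin{equation}\label{eq:dominate}
\mu\geq D^{-1}\nu,\qquad\text{where}\quad
\nu:=\int\varpi_*\Leb\;d\mathbf q(\varpi)\neq0.
\end{equation}

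For each $i$, the condition $\Lip(g^{-i}\circ\varpi)\leq2N\gamma^i$ is closed. By
Lemma \ref{lem:tree}(3) it is satisfied by all $\sigma_j$ with $j\geq i$, and hence by
$\mathbf q$-a.e.\ $\varpi$. Since $g=f^p$, $\gamma\leq e^{-pb}$ and $b>a$, it follows
that $\mathbf q$-a.e.\ $\varpi$ satisfies \eqref{eq:rate}.

\step{2}{We keep the absolutely continuous part.}

The map $f$ acts on $\mathcal W$ by composition, and $f$ and $f^{-1}$ both preserve
property \eqref{eq:rate}. Define the finite measures
$$\overline{\mathbf q}:=\sum_{j\in\mathbb Z}2^{-|j|}f^j_*\mathbf q,\qquad
\eta:=\int\varpi_*\Leb\;d\overline{\mathbf q}(\varpi)
=\sum_{j\in\mathbb Z}2^{-|j|}f^j_*\nu,\qquad
\overline\mu:=\sum_{i=0}^{p-1}f^i_*\mu.$$
Then $\overline\mu$ is $f$-invariant, and $f_*\eta$ has the same null sets as $\eta$.
Write $\overline\mu=\overline\mu_{ac}+\overline\mu_s$ with $\overline\mu_{ac}\ll\eta$ and
$\overline\mu_s\perp\eta$. Applying $f_*$ gives a second decomposition of this kind, so
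by uniqueness $\overline\mu_{ac}$ is $f$-invariant. It is non-zero, because by
\eqref{eq:dominate} both $\overline\mu$ and $\eta$ dominate $D^{-1}\nu$.

Let $\widehat\mu$ be the normalization of $\overline\mu_{ac}$, and write
$\widehat\mu=w\,\eta$ with a Borel function $w\geq0$. Set
$$W(\varpi):=\int_Qw\circ\varpi\;d\Leb,\qquad
\widehat{\mathbf p}:=W\,\overline{\mathbf q},\qquad
\mu_\varpi:=\frac{w\cdot\varpi_*\Leb}{W(\varpi)}.$$
Then $\widehat{\mathbf p}$ is a probability on $\mathcal W$, we have $0<W<\infty$
$\widehat{\mathbf p}$-almost everywhere, and
$\widehat\mu=\int\mu_\varpi\,d\widehat{\mathbf p}(\varpi)$. As $\varpi$ is an embedding,
$\mu_\varpi$ is absolutely continuous with respect to the volume of
$\mathrm{Im}(\varpi)$. Moreover $\widehat{\mathbf p}$-a.e.\ $\varpi$ satisfies
\eqref{eq:rate}. Since $a\geq0$ and
$$d(f^{-n}x,f^{-n}y)\leq\sqrt k\,\Lip(f^{-n}\circ\varpi)\qquad
\text{for }x,y\in\mathrm{Im}(\varpi),$$
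such a disk lies in $V^u(x)$ for each of its points $x$. Both conditions of
Definition \ref{def:gibbs} hold. This proves Theorem \ref{thm:cr}, and with it
Theorem \ref{thm:main}. \qed

\Rem In a remark after their main theorem, Ben Ovadia and Burguet also bound the growth
of $k$-volume along the disks. This bound can be read off our construction as well. By
\eqref{eq:Lambda}, if $c$ is small enough then every branch satisfies
$\rho_\theta\leq\gamma\rho\,e^{\psi_g(\sigma,\cdot)}$ on $\theta(Q)$. Multiply these
inequalities backwards from a geometric time, and pass to the limit as in Step 1. For
$\mathbf q$-a.e.\ $\varpi$ this gives
$$\sum_{j=1}^i\psi_g(g^{-j}\circ\varpi,s)\geq ipb\qquad\text{for all }s\in Q,\ i\geq1.$$
Suppose that $x=\varpi(s)$ is Oseledets regular, with exponents
$\chi_1(x)\geq\dots\geq\chi_d(x)$. By submultiplicativity of $\|\wedge^{k-1}\cdot\|$, the
$k$-vector tangent to $\varpi$ at $x$ contracts in the past, and hence grows in the
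future, at a rate of at least $b+\chi_1(x)+\dots+\chi_{k-1}(x)$, where $b>a$. This
property is preserved by $f^{\pm1}$, so it holds for $\widehat{\mathbf p}$-a.e.\ $\varpi$
and $\mu_\varpi$-a.e.\ $x$.

\end{document}
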